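# Convexity Is Exponentially Hard to Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belovs, Blais and Bommireddi posed the following problem in 2020: *does testing convexity of $F:[n]^d\to\mathbb R$ require $2^{\Omega(d)}$ queries?* They proved this for nonadaptive testers on large grids, and obtained $\Omega(d\log n)$ for adaptive ones. We prove that the answer is yes for all testers once $n\ge d^{1.01}$. For the smallest nontrivial grid, $n=3$, we show that the query complexity is $2^{\widetilde\Theta(\sqrt d)}$.

## 1 Introduction

Let $[n]=\{0,\dots,n-1\}$. A real function $F$ on a finite set $\Omega\subset\mathbb R^d$ is *convex* if
$$F\Big(\sum_i\lambda_iP_i\Big)\le\sum_i\lambda_iF(P_i)$$
for every convex combination of points of $\Omega$ that lands in $\Omega$. It is *$\varepsilon$-far* from convex if it differs from each convex function on at least an $\varepsilon$ fraction of $\Omega$. An *$\varepsilon$-tester* queries $F$ and tells these two cases apart with probability at least $2/3$.

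Parnas, Ron and Rubinfeld [PRR03] tested convexity on $[n]$ with $O(\varepsilon^{-1}\log n)$ queries and asked about higher dimensions. Belovs, Blais and Bommireddi [BBB20] showed that nonadaptive testers on $[n]^d$ need $\Omega((n/d)^{d/2})$ queries, which is exponential in $d$ when $n\ge2d$. For adaptive testers they obtained only $\Omega(d\log n)$, and they proved that adaptivity does give an exponential saving on $[3]\times[n]$.

Their Open Problem 2 asks whether every tester with constant $\varepsilon$ needs $2^{\Omega(d)}$ queries. They raise two alternatives: a tester polynomial in $d$, and one with $2^{\widetilde O(\sqrt d)}$ queries, as exists for submodularity. We rule out both.

**Theorem 1.1.** *There is an absolute constant $c_0>0$ with the following property. For every $\delta\in(0,1]$, all sufficiently large $d$, all $n\ge d^{1+\delta}$ and all $\varepsilon\le2^{-63}$, an $\varepsilon$-tester for convexity on $[n]^d$ needs at least $2^{c_0\delta d}$ queries.*

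The tester may be adaptive and have two-sided error. For $n=d^2$, reading the entire function takes $2^{O(d\log d)}$ queries, so the exponent is optimal there up to a logarithmic factor. Our second result covers every side length, and shows that Theorem 1.1 needs some assumption on $n$.

**Theorem 1.2.** *There is an absolute constant $\varepsilon_1>0$ such that, for all $n\ge3$, an $\varepsilon_1$-tester for convexity on $[n]^d$ needs $2^{\Omega(\min\{\sqrt{nd},\,d\}/\log d)}$ queries. For $n=3$ and constant $\varepsilon$, there is a tester with $2^{O(\sqrt d\log d)}$ queries.*

### 1.1 Related work

**Testing submodularity.** Seshadhri and Vondrák [SV14] test submodularity on $\{0,1\}^d$ with $2^{O(\sqrt d\log d)}$ queries, and Palit and Yoshida [PY26] recently proved an adaptive lower bound of $2^{\Omega(\sqrt d)}$. Our proof builds on the way [PY26] conceals violations, as explained in Section 1.3.

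**Convex functions on grids.** On the line, the complexity is $\Theta(\varepsilon^{-1}\log(\varepsilon n))$ [Ben19, BBB20]. Blais, Raskhodnikova and Yaroslavtsev [BRY14] proved a nonadaptive $\Omega(d\log n)$ bound for convexity along axis-parallel lines. We know of no published adaptive lower bound on $[n]^d$ beyond that of [BBB20].

**Convex sets and continuous domains.** Black, Blais and Harms [BBH24] showed that nonadaptive one-sided testing of convex *sets* in $[3]^d$ takes $3^{\widetilde\Theta(\sqrt d)}$ queries. The upper bound in Theorem 1.2 is their argument, applied to functions. In Gaussian space, Chen, De, Nadimpalli, Servedio and Waingarten [CDNSW25] proved lower bounds for sets, and [FMMN25] studies convex functions.

### 1.2 Open questions

**Intermediate side lengths.** We lose a factor $\log d$ in the exponent when $n$ is close to $d$, and we do not determine the exponent for $4\le n\ll d$. Is the complexity already $2^{\Omega(d)}$ for $n=4$?

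**Small ranges.** Our functions use several widely separated scales. Does a similar bound hold for convex sets?

### 1.3 Technical overview

**The starting point.** In [PY26], the slack of each critical inequality has the form
$$\text{mismatch count}+\text{difference of two table entries}+\text{sign}.$$
The mismatch count compares a structured part of one input with a random label of another. For a fixed label it is a sum over blocks, which lets a repair propagate. The table hides the sign until the algorithm finds a matching pair, called a *center*.

We keep this form of slack. The random label becomes the *slope* of a supporting plane, and the structured part becomes the *position* of a point that the plane must not exceed. This leads to an intermediate problem. Each word $x$ of a code has a value $f(x)$, and each word $y$ has a *hint* $g_y$, which is a sum of functions of single symbols. In a YES instance, $g_y\le f$ for all $y$. In a NO instance, many hints exceed $f$, each at a different word.

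**Why a new way of hiding is needed.** The centers of [PY26] are rare points. Rare points cannot make a function far from convex, because a convex function on any subset extends to the whole grid. So the word at which a hint fails must be typical, and still hard to find from the hint.

We arrange that the words with no mismatch form an exponentially long line. One word on the line is the target. All the others belong to a sparse random set of *high* words, where no hint can fail. Thus the high words form a Nikodym-type set. A secret address makes this set look empty away from the line.

This step uses three familiar ideas. Algebraic-geometry codes keep their distance under coordinatewise products (see [Ran13]). The address is protected as in one-time authentication [WC81]. Combining a code with random conditions on single symbols resembles the search problem of Yamakawa and Zhandry [YZ22].

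**Placing the problem on the grid.** We cut the *control coordinates* into tiles, on which every sum of functions of single symbols is affine. The *action coordinates* provide *pins*, which behave like tiny displacements of a control point and fix the slope there. The pin directions come from an error-correcting code, so freeing the slope requires changing a constant fraction of the pins. A fixed convex base function joins the pieces. For $n\ge d^{1+\delta}$, words of length $m$ need only $O(m/\delta)$ coordinates.

## 2 Preliminaries

**Convexity.** An affine function *supports* $F$ at $P$ if it equals $F$ at $P$ and is at most $F$ on the whole domain.

**Lemma 2.1.** *For a function $F$ on a finite set, the following are equivalent: (a) $F$ is convex; (b) $F$ has a supporting affine function at every point; (c) $F$ extends to a convex function on $\mathbb R^d$.*

*Proof.* Linear programming duality gives (b) from (a). The maximum of the supporting functions gives (c). Jensen's inequality gives (a) from (c). ∎

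Adding coordinates that a function ignores preserves both convexity and being $\varepsilon$-far. So a lower bound in dimension $d'$ also holds in each dimension $d\ge d'$.

**Regular partitions.** A partition of a finite set $\Omega$ is *regular* if each cell $C$ has an affine function $A_C$ such that $A_C>A_{C'}$ on $C$ for all $C'\ne C$. Splitting a set by a hyperplane that avoids it is an example. The next lemma is a version of standard facts on regular subdivisions [DRS10].

**Lemma 2.2.** *(a) Refining each cell of a regular partition by a regular partition gives a regular partition.*

*(b) Suppose finitely many functions $F_0$ are each convex on every cell of a regular partition. Then there is a single function $\Phi$, affine on every cell, such that all the functions $\Phi+F_0$ are convex.*

*Proof.* For (a), add a large multiple of the function of the old cell to the function of the new cell. For (b), take $\Phi=M\max_CA_C$. If $A$ supports $F_0|_C$ at $P\in C$, then $MA_C+A$ supports $\Phi+F_0$ at $P$ once $M$ is large. There are finitely many conditions on $M$. ∎

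**Codes.** Let $\mathbb F=\mathbb F_{64}$. Products in $\mathbb F^m$ are coordinatewise.

**Lemma 2.3.** *For $m=7\cdot8^k$ with $k\ge1$, there are linear codes $\mathcal H,\mathcal B\subseteq\mathbb F^m$ such that $\dim\mathcal H>m/10$, every nonzero word of $\mathcal B$ has weight at least $m/2$, and the product of two nonzero words of $\mathcal H$ is a nonzero word of $\mathcal B$.*

*Proof.* Garcia and Stichtenoth [GS96] give a function field over $\mathbb F$ with genus at most $8^k$ and at least $m+1$ rational places. Call one of them $P_\infty$. Let $\mathcal H$ and $\mathcal B$ be the evaluations of the Riemann–Roch spaces $\mathcal L(\frac m4P_\infty)$ and $\mathcal L(\frac m2P_\infty)$ at $m$ others.

A nonzero function in the second space has at most $m/2$ zeros. A product of two nonzero functions in the first space is a nonzero function in the second. Riemann's inequality gives $\dim\mathcal H\ge m/4+1-m/7>m/10$. ∎

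**Probability.** We use Hoeffding's inequality: a sum of $k$ independent $\{0,1\}$-valued variables deviates from its mean by $a$ or more in a given direction with probability at most $\exp(-2a^2/k)$.

## 3 Lower Bound

This section proves Theorem 1.1. Section 3.1 defines the YES and NO functions. Section 3.2 shows that the former are convex and the latter are usually far from convex. Section 3.3 shows that few queries cannot separate them. Throughout, $m=7\cdot8^k$ is large.

### 3.1 Construction

**Words and addresses.** Fix an $\mathbb F_2$-subspace $\mathcal A\subseteq\mathcal H$ of size $2^{m/2^{18}}$. The set of *words* is
$$\mathcal X=\{(\iota,a,b,c):\ \iota\in\mathbb F^m,\ a\in\mathcal A,\ b\in\mathcal B,\ c\in\mathbb F^m\}.$$
We view $\mathcal X$ as an $\mathbb F_2$-linear code of length $m$ over $\Sigma=\mathbb F^4$, and call $\iota$ the *index* of a word.

All the random choices below are uniform and independent. For each index, choose *keys* $\kappa_\iota,\kappa'_\iota\in\mathbb F^m$. The *address* of $x=(\iota,a,b,c)$ is
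$$\alpha(x)=(\iota,\ c-\kappa_\iota b-\kappa'_\iota a).$$
For each possible address $\alpha$, choose $\rho(\alpha)\in\mathbb F^m$. Put
$$J(x)=\{j:\ b_j=\rho(\alpha(x))_j\}.$$
The word $x$ is *high* if $|J(x)|\ge9m/512$, and *low* otherwise.

**Labels and lines.** For each set $J$ of positions, fix a nonzero $h_J\in\mathcal H$. When $|J|\le m/10$, choose it to vanish on $J$, which is possible since $\dim\mathcal H>m/10$. The *label* of $x$ is
$$\phi(x)=(\iota,\ h,\ h',\ b-ha,\ c-h'a),\qquad\text{where } h=h_{J(x)},\quad h'=\kappa_\iota h+\kappa'_\iota.$$
The second part of the address of any word $(\iota,a',b',c')$ can then be written as
$$(c'-h'a')-\kappa_\iota(b'-ha').\tag{1}$$

For $x'=(\iota',a',b',c')$, let the *mismatch count* $H_x(x')$ be the number of positions where $(\iota',\,b'-ha',\,c'-h'a')$ differs from $(\iota,\,b-ha,\,c-h'a)$. Whether position $j$ counts depends only on $\phi(x)$ and the symbol $x'_j$. The words with no mismatch form
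$$\operatorname{line}(x)=\{x+(0,e,he,h'e):\ e\in\mathcal A\}.$$
By (1), they all have address $\alpha(x)$. Call $x$ *good* if it is low and all other words on its line are high.

**Values and hints.** Choose a table $\theta:\mathcal X\to\{0,1\}$ and a permutation $\pi$ of $\mathcal X$. Write $\theta^+=\theta$ and $\theta^-=1-\theta$. For a sign $\sigma$, define
$$f(x)=\begin{cases}\theta(x)&x\text{ low},\\1&x\text{ high},\end{cases}\qquad 
g_y(x')=\begin{cases}\theta^\sigma(\pi(y))-H_{\pi(y)}(x')&\pi(y)\text{ good},\\0&\text{otherwise}.\end{cases}$$
Spreading the constant evenly over the positions, we write $g_y(x')=\sum_jg_{y,j}(x'_j)$ with $|g_{y,j}|\le1$. The values and hints form an *instance*. It is a YES instance if $\sigma=+$ and a NO instance if $\sigma=-$. The pairs $(y,\pi(y))$ play the role of centers.

**Tiles.** The rest of the construction is deterministic. Put
$$Q=|\Sigma|=2^{24},\qquad R=2Q,\qquad r=4R-1,$$
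and fix a bijection between $\Sigma$ and $[Q]$. Let $L\ge2$ and $\ell$ be integers with $L^\ell\ge Qm$. Choose $\mathbb F_2$-linear maps $\gamma_{p,j}:\Sigma\to\{0,1\}$ such that $\mathcal X$ is defined by the parity checks
$$\textstyle\sum_j\gamma_{p,j}(x_j)\equiv0\pmod2,\qquad 1\le p\le24m.$$

A *control point* $z\in\mathbb Z^{d_0}$ has coordinates $t$, $w_j$, $\xi_{j,0},\dots,\xi_{j,R}$ and $\zeta_{p,0},\dots,\zeta_{p,\ell-1}$, for $1\le j\le m$ and $1\le p\le 24m$. Thus $d_0=O(m\ell)$. Consider the following affine forms, each with a modulus.

| Form | Modulus |
|---|---|
| $t$ | $2$ |
| $w_j$ | $Q$ |
| $w_j+Qt-k-R\xi_{j,k}$, for $0\le k\le R$ | $R$ |
| $\sum_j\sum_{k<R}\gamma_{p,j}(k\bmod Q)\,(\xi_{j,k}-\xi_{j,k+1})-2\sum_{k<\ell}L^k\zeta_{p,k}$ | $1$ |

We call the forms in the last row *check forms*. Two control points lie in the same *tile* if $\lfloor\text{form}/\text{modulus}\rfloor$ agrees on them for every form.

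The *side* of $z$ is $t\bmod2$. Fix a representative of every coset of $\mathcal X$ in $\Sigma^m$. The *word* of $z$ is the string $(w_j\bmod Q)_j\in\Sigma^m$ minus the representative of its coset.

The next two lemmas are proved in Section 3.2.1.

**Lemma 3.1.** *(a) Fix a tile, a position $j$, a symbol $\omega$ and a side $\tau$. On this tile, the indicator that $z$ has side $\tau$ and that its word has $j$-th symbol $\omega$ agrees with an affine function $I_{j,\omega,\tau}$ of the form $\xi_{j,k}-\xi_{j,k+1}+\mathrm{const}$.*

*(b) There is an injective map $z\mapsto z^*$ that sends each point with side 1 and word $y$ to a point of the same tile with side 0 and word $\pi(y)$. The vector $z^*-z$ depends only on $z\bmod R$, and $\|z^*-z\|_\infty\le Q+L$.*

**Lemma 3.2.** *Let $N=8d_0$. There are $v_1,\dots,v_N\in\mathbb Z^{d_0}$, any $3N/4$ of which span $\mathbb R^{d_0}$, with the following properties. Their $t$, $w$ and $\xi$ entries lie in $\{0,1\}$, and $\|v_i\|_\infty\le L+1$. The linear part of every form has absolute value at most $R$ on every $v_i$.*

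**Stars.** An *action point* is a pair $(s,D)\in\mathbb Z^{rN}\times\mathbb Z$, where the coordinates of $s$ form $N$ consecutive groups of size $r$. Let $U_i$ consist of the vectors $\pm\mathbf e_{i,1},\dots,\pm\mathbf e_{i,r}$ and $\pm\mathbf 1_i$, that is, the signed unit vectors and the signed all-ones vector of group $i$. Put
$$U=\bigcup_iU_i,\qquad K=4r^2N+1,\qquad \chi(s)=\sum_{k=1}^{rN}(rN+k)s_k.$$
A *site* is an action point such that $\sum_ks_k$ is even and $D\equiv\chi(s)\pmod K$. A *star* is a translate, by a site, of
$$S=\{(0,D):|D|\le(K-1)/2\}\ \cup\ \{(u,0):u\in U\}.$$
The first part is the *axis*, and the other points are the *pins*. Distinct stars are disjoint (Lemma 3.3).

Our domain is a finite box $\Omega\subset\mathbb Z^{d_1}$, where $d_1=rN+1+d_0=O(m\ell)$. Consider a point $P=(o+(u,D),z)$, where $o$ is a site and $(u,D)\in S$. We call $P$ an axis point or a pin according to its action part. Its *anchor* $\bar z$ is $z\mp v_i$ if $u=\pm\mathbf 1_i$, and $z$ otherwise. Its *sheared position* is
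$$\tilde z=z-\frac1{r+1}\sum_{i=1}^N\Big(\sum_{k=1}^ru_{i,k}\Big)v_i.$$
Over a fixed star, $\tilde z$ is an affine function of $P$. Moreover,
$$\tilde z=\bar z\ \text{ on the axis},\qquad \tilde z=\bar z\pm\frac{v_i}{4R}\ \text{ if }u\in U_i.\tag{2}$$

The *active* points are the axis points and the pins whose anchor has side 1. All other points, including those over no star, are inactive. A *piece* consists of the active points over one star whose anchors lie in one tile. The following lemma is proved in Section 3.2.2.

**Lemma 3.3.** *The stars are pairwise disjoint. The box $\Omega$ has a regular partition in which each cell is either the intersection of $\Omega$ with a piece or a set of inactive points.*

**The function.** On each piece, use the functions $I_{j,\omega,\tau}$ of its tile to define the affine functions
$$E_y(P)=\sum_{j,\omega}g_{y,j}(\omega)\,I_{j,\omega,0}(\tilde z)+m\sum_jI_{j,y_j,1}(\tilde z),\qquad y\in\mathcal X.$$
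Set
$$F_0(P)=\begin{cases}E_y(P)&P\text{ is active and its anchor has side 1 and word }y,\\ f(x)&P\text{ is active and its anchor has side 0 and word }x,\\0&P\text{ is inactive}.\end{cases}$$
Finally, let $F=\Phi+F_0$. Here $\Phi$ is given by Lemma 2.2(b) for the partition of Lemma 3.3 and the functions $F_0$ of all YES instances. Proposition 3.4 verifies the hypothesis of that lemma.

We use the same $\Phi$ for NO instances. Hence **a query to $F$ can be answered from one value $f(x)$ or one hint $(g_{y,j})_j$.**

### 3.2 Correctness

**Proposition 3.4 (Completeness).** *For every YES instance, $F_0$ is convex on every cell, and so $F$ is convex.*

*Proof.* We first check that $g_y\le f$. Since $f\ge0$, we may assume that $x=\pi(y)$ is good. Off $\operatorname{line}(x)$ we have $g_y\le0$. At the words of the line other than $x$ we have $g_y\le1=f$. At $x$, both functions equal $\theta(x)$.

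On inactive cells $F_0=0$, so fix a piece. By (2) and Lemma 3.2, each $I_{j,\omega,\tau}(\tilde z)$ is within $1/(4R)$ of the indicator $I_{j,\omega,\tau}(\bar z)$.

Consider a point whose anchor has side 1 and word $y$. For every $y'$, the first sum in $E_{y'}$ has absolute value at most $mQ/(4R)=m/8$ there. Therefore $E_y>0$ at this point, and for $y'\ne y$,
$$E_y-E_{y'}\ge m\Big(1-\frac1{2R}\Big)-\frac m4>0.$$
An active point with side 0 and word $x$ lies on the axis, so there $E_y=g_y(x)\le f(x)$. Thus $E_y\le F_0$ on the piece, and $E_y$ supports $F_0$ at all points with side 1 and word $y$.

For the points with side 0 and word $x$, use the affine function
$$f(x)-m+\sum_jI_{j,x_j,0}(\tilde z).$$
It equals $f(x)$ at these points. Elsewhere on the piece it is at most $0$, while $F_0\ge0$. ∎

Soundness needs most words to be good. We prove this in Section 3.2.3.

**Lemma 3.5.** *A fixed word is high with probability at most $|\mathcal A|^{-2}$, and fails to be good with probability at most $|\mathcal A|^{-1}$.*

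Call $y$ *violated* if $g_y(\pi(y))>f(\pi(y))$. In a NO instance, this happens whenever $\pi(y)$ is good and $\theta(\pi(y))=0$. Call a NO instance *typical* if at least a third of the words are violated. By Lemma 3.5 and the inequalities of Markov and Hoeffding, a NO instance is typical with probability $1-o(1)$.

A *witness* is an axis point $P=(o+(0,D),z)$ such that $|D|<(K-1)/2$ and $z$ has side 1 and a violated word. It has the following *moves* $v$, with *targets* $P+v$.

- The three *single moves* are $(0,1,0)$, $(0,-1,0)$ and $(0,0,z^*-z)$.
- The *pin moves* of group $i$ are $(\pm\mathbf e_{i,k},-D,0)$ and $(\pm\mathbf 1_i,-D,\pm v_i)$, with matching signs. Their targets are the pins of group $i$ over the same star with anchor $z$.

The entries of a move have absolute value at most $K$ in direction $D$, and at most $Q+L$ in all other directions. Whether $P$ is a witness, and what its moves are, depends only on $P\bmod KR$.

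**Lemma 3.6.** *The following hold for a typical NO instance.*

*(a) Suppose a box has side length divisible by $K$ in direction $D$ and by $R$ in all other directions. Then at least $1/16$ of its points are witnesses.*

*(b) A point is the target of at most one single move of each kind, and of at most $K$ pin moves.*

*(c) Let a witness $P$ and all its targets lie in $\Omega$. No affine function equals $F$ at $P$ and is at most $F$ at the targets of the three single moves and of all pin moves in $3N/4$ groups.*

*Proof.* (a) The axis points are exactly those with $\sum_ks_k$ even, and a fraction $(K-2)/K$ of them are not endpoints of an axis. The side and the word are uniform, and independent of each other and of the action part. So the density of witnesses is at least $\frac12\cdot\frac{K-2}K\cdot\frac12\cdot\frac13\ge\frac1{16}$.

(b) The map $z\mapsto z^*$ is injective. A pin determines its star and its anchor, which leaves at most $K$ choices for $D$.

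(c) Let $y$ be the word of $P$. All targets lie in the piece of $P$, on which $E=\Phi+E_y$ is affine. We have $F<E$ at the target of $(0,0,z^*-z)$, because $y$ is violated. At $P$ and at all other targets, $F=E$.

Suppose an affine function as in the statement exists, and let $\Gamma$ be the linear part of this function minus $E$. The moves $(0,\pm1,0)$ force $\Gamma(0,1,0)=0$. In each of the $3N/4$ groups, the pin moves then force $\Gamma(\mathbf e_{i,k},0,0)=0$ for all $k$ and $\Gamma(\mathbf 1_i,0,v_i)=0$. Hence $\Gamma(0,0,v_i)=0$. These $v_i$ span the control space, so $\Gamma(0,0,z^*-z)=0$. But the third single move requires this number to be negative. ∎

**Proposition 3.7 (Soundness).** *Let $\Omega=[n]^{d_1}$ with $n\ge200(Q+L)d_1$. For a typical NO instance, $F$ is $2^{-63}$-far from convex.*

*Proof.* Shrink $\Omega$ to a box as in Lemma 3.6(a) from which no move leaves $\Omega$. This removes at most $2K\le64Qd_1$ values in direction $D$, and at most $4(Q+L)$ values in each other direction. At least half of $\Omega$ remains, so the smaller box contains at least $|\Omega|/32$ witnesses.

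Let $G$ be convex, and let $Z$ be the set where $G\ne F$. Apply Lemma 3.6(c) to a function supporting $G$ at one of these witnesses. It shows that $Z$ contains the witness, or one of its three single targets, or more than $N/4$ of its pin targets. By Lemma 3.6(b),
$$\frac{|\Omega|}{32}\le\Big(4+\frac{4K}N\Big)|Z|\le16(r+1)^2|Z|=2^{58}|Z|.\qquad∎$$

#### 3.2.1 Proofs of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* On a tile, $\xi_{j,k}-\lfloor(w_j+Qt-k)/R\rfloor$ is constant. Therefore
$$\xi_{j,k}-\xi_{j,k+1}=\mathbf 1[w_j+Qt\equiv k\ (\mathrm{mod}\ R)]+\mathrm{const}.\tag{3}$$
Substituting (3) into the $p$-th check form shows that
$$\sum_j\gamma_{p,j}(w_j\bmod Q)-2\sum_kL^k\zeta_{p,k}\tag{4}$$
is constant on the tile. Reducing modulo 2, we see that all strings $(w_j\bmod Q)_j$ of the tile lie in one coset of $\mathcal X$.

On the tile, $t$ takes at most two consecutive values and $w_j$ takes at most $Q$ consecutive values. So the $R$ possible pairs of a side and a $j$-th symbol correspond bijectively to the residues of $w_j+Qt$ modulo $R$. Now (3) gives (a).

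For (b), decrease $t$ by one. Move each $w_j$ within its interval of length $Q$ so that the coset is unchanged and the word becomes $\pi(y)$. Adjust each $\xi_{j,k}$ by the change in $\lfloor(w_j+Qt-k)/R\rfloor$, which is at most one in absolute value.

The first sum in (4) changes by an even number of absolute value at most $m$. Write half of this number with $\ell$ signed digits in base $L$, and add these digits to the $\zeta_{p,k}$. The resulting point $z^*$ lies in the same tile.

The displacement depends only on the residues of $t$ and the $w_j$ modulo $R$. Since $\pi$ is a permutation, $z^*$ determines $t$ and the $w_j$. It thus determines the displacement, and hence $z$. ∎

*Proof of Lemma 3.2.* Choose $N$ independent uniform vectors in $\mathbb F_2^{d_0}$. A fixed nonzero linear functional is nonzero on at most $N/4$ of them with probability at most $\exp(-N/8)=\exp(-d_0)$. By a union bound, there is a choice in which any $3N/4$ of the vectors span $\mathbb F_2^{d_0}$. Integer lifts of a spanning set have an odd $d_0\times d_0$ minor, so they span $\mathbb R^{d_0}$.

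Lift the $t$, $w$ and $\xi$ entries to $\{0,1\}$. This bounds the linear parts in the first three rows of the table by $R$.

For the $p$-th check form, let $\varrho$ be half of its double sum, so that $|\varrho|\le Qm\le L^\ell$. For $k=\ell-1,\dots,0$, choose an integer $\zeta_{p,k}$ of the required parity within distance 1 of $\varrho/L^k$, and subtract $L^k\zeta_{p,k}$ from $\varrho$. After this step $|\varrho|\le L^k$. So each digit has absolute value at most $L+1$, and the check form ends with absolute value at most $2$. ∎

#### 3.2.2 Proof of Lemma 3.3

With the convention $s_{i,0}=0$, define the positive definite form
$$\Psi(s)=\sum_{i=1}^N\ \sum_{0\le k<k'\le r}(s_{i,k}-s_{i,k'})^2.$$
Each summand is, up to scale, the form of the classical lattice $A_r^*$.

*Every nonzero integer vector has $\Psi(s)\ge r$, with equality exactly on $U$.* In a nonzero group, the $r+1$ numbers $s_{i,0},\dots,s_{i,r}$ are not all equal. If a value occurs $a$ times, at least $a(r+1-a)\ge r$ pairs are unequal. The group contributes exactly $r$ only when $r$ of the numbers coincide and the last differs from them by one. These are the vectors of $U_i$.

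**Separating the stars.** Use the norm $\|(s,D)\|^2=K^2\Psi(s)+D^2$. We claim that each point of $S$ is strictly closer to the origin than to any other site $(s',D')$.

An axis point has norm less than $K/2$. Its distance to the other site is at least $K$ if $s'\ne0$. If $s'=0$, then $D'$ is a nonzero multiple of $K$, and the distance exceeds $K/2$.

A pin $(u,0)$ has squared norm $K^2r$. Since $r$ is odd, $u-s'$ has odd coordinate sum and is nonzero. So the squared distance is at least $K^2r$. Equality requires $u-s'\in U$ and $D'=0$, and then $\chi(u-s')\equiv\chi(u)\pmod K$. But $\chi$ takes distinct values on $U$, all of absolute value at most $(K-1)/2$. Hence $s'=0$, and the site is the origin.

This proves the claim. The sites form a group, so the stars are disjoint. Partition $\Omega$ by the site nearest to the action part, breaking ties by adding distinct tiny constants to the squared distances. This partition is regular, and each star lies in the cell of its site. By Lemma 2.2(a), we may now make further hyperplane cuts inside cells.

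**Removing points over no star.** An integer point $(s,D)$ of the convex hull of $S$ has $\Psi(s)\le r$, so $s=0$ or $s\in U$. In the first case it lies on the axis. In the second case, strict convexity of $\Psi$ shows that it is the pin $(s,0)$, and that this pin is a vertex of the hull. Every point over no star can therefore be cut off without splitting the points over the star.

**Separating the tiles.** By (2) and Lemma 3.2, each form $\lambda$ satisfies $|\lambda(\tilde z)-\lambda(\bar z)|\le1/4$. Cut along the hyperplanes on which $\lambda(\tilde z)+\frac12$ is a multiple of the modulus of $\lambda$. These hyperplanes avoid all points over the star, and sort them by the tile of their anchor.

**Removing inactive pins.** Fix a star and a tile, and let $t_0$ be the even value of $t$ on the tile. For a pin of the star, choose an affine function $\psi$ of the action part that vanishes at this pin and is at least 1 on the rest of the star. Then $\psi+t(\tilde z)-t_0$ is at most $1/4$ on the inactive points over this pin, and at least $3/4$ on the rest of the cell. Cutting at $1/2$, for each pin in turn, leaves exactly the piece. ∎

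#### 3.2.3 Proof of Lemma 3.5

Put $\mu=2\exp(-m/2^{17})$, so that $\mu\le|\mathcal A|^{-2}$ for large $m$. Fix $x$ and the keys. The size of $J(x)$ is binomial with $m$ trials and mean $8m/512$. By Hoeffding's inequality,
$$7m/512<|J(x)|<9m/512$$
except with probability $\mu$. This gives the first assertion.

Condition on such a set $J(x)=J$. This fixes $h$, which vanishes on $J$, and it fixes the line. For $j\notin J$, the entries $\rho(\alpha(x))_j$ remain independent and uniform on $\mathbb F\setminus\{b_j\}$.

Another word $x'$ on the line has the same address, and has $b'=b+he$ for some nonzero $e\in\mathcal A$. Thus $J(x')\supseteq J$. By Lemma 2.3, $he$ is nonzero in at least $m/2$ positions, all outside $J$. Each of them belongs to $J(x')$ independently with probability $1/63$.

If $x'$ is low, fewer than $2m/512$ of these positions belong to $J(x')$. This has probability at most $\exp(-m/2^{14})\le\mu$. A union bound over the line shows that $x$ fails to be good with probability at most $|\mathcal A|\mu\le|\mathcal A|^{-1}$. ∎

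### 3.3 Indistinguishability

We first show that a label reveals neither the position of its word on the line nor any high word off the line.

**Lemma 3.8.** *Fix an index $\iota$, let $x$ be a uniform word with this index, and condition on $\phi(x)$. Then:*

*(a) $x$ is uniform on the line determined by the label;*

*(b) each fixed word with index $\iota$ off this line is high with probability at most $|\mathcal A|^{-1}$.*

*Proof.* Write $\kappa,\kappa'$ for the keys of $\iota$. The distribution of $J(x)$ is the same for every value of $(x,\kappa,\kappa')$, so $h$ is independent of this triple. For fixed $h$, the map
$$(a,b,c,\kappa,\kappa')\ \mapsto\ (a,\ \kappa,\ h',\ b-ha,\ c-h'a)$$
is a bijection onto $\mathcal A\times\mathbb F^m\times\mathbb F^m\times\mathcal B\times\mathbb F^m$. Hence $(a,\kappa)$ is uniform given the label. This proves (a).

For (b), let $x'=(\iota,a',b',c')$ be off the line, and put
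$$e_b=(b'-ha')-(b-ha),\qquad e_c=(c'-h'a')-(c-h'a).$$
These vectors are determined by $x'$ and the label, and they are not both zero. By (1), we have $\alpha(x')=\alpha(x)$ exactly when $e_c=\kappa e_b$. This is impossible if $e_b=0$. Otherwise $e_b\in\mathcal B$ has weight at least $m/2$, and the probability is at most $64^{-m/2}$.

Now condition further on $x$, the keys and $\rho(\alpha(x))$, which together determine the label. If the two addresses differ, then $\rho(\alpha(x'))$ is still uniform. So $x'$ is high with probability at most $|\mathcal A|^{-2}$, as in Lemma 3.5. The total is at most $8^{-m}+|\mathcal A|^{-2}\le|\mathcal A|^{-1}$. ∎

**Lemma 3.9.** *Suppose a deterministic adaptive algorithm reads at most $q\le|\mathcal A|$ values and hints. Its acceptance probabilities on YES and NO instances differ by at most $4q/|\mathcal A|$.*

*Proof.* The hint $g_y$ depends on $y$ only through $\pi(y)$, and $\pi$ is independent of all other choices. We may therefore sample distinct uniform words $x_1,\dots,x_q$ in advance, and let $\pi$ send the $k$-th new hint query to $x_k$. Give the algorithm all $q$ hints at the start.

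Two of the $x_k$ share an index with probability at most $q^2/64^m\le q/|\mathcal A|$. Condition on their indices, and assume that these are distinct.

Couple the two signs as follows. Use the same words $x_k$, the same keys and the same $\rho$. Draw uniform bits $\beta_1,\dots,\beta_q$ and a uniform table $\theta_0$. For the sign $\sigma$, choose $\theta(x_k)$ so that $\theta^\sigma(x_k)=\beta_k$, and put $\theta=\theta_0$ elsewhere. For either sign, $\theta$ has the correct distribution.

Define a *reference run*. Its hints are $\beta_k-H_{x_k}$. A value query is answered by $1$ on $\bigcup_k\operatorname{line}(x_k)$, and by $\theta_0$ elsewhere. Both real runs coincide with the reference run unless one of these events occurs:

1. Some $x_k$ is not good.
2. The reference run queries the value of some $x_k$.
3. The reference run queries a high word that lies on none of the lines.

The first event has probability at most $q/|\mathcal A|$ by Lemma 3.5.

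For the other two, condition on the labels $\phi(x_k)$, the bits $\beta_k$ and $\theta_0$. This fixes all queries of the reference run. The random choices belonging to different indices are independent. So Lemma 3.8 applies to each query that shares its index with some $x_k$, and Lemma 3.5 applies to every other query. Each of the two events thus has probability at most $q/|\mathcal A|$. Adding the four bounds proves the lemma. ∎

*Proof of Theorem 1.1.* Take $L=\lceil d^\delta\rceil$ and $\ell=\lceil1/\delta\rceil$. Let $C_1\ge Q$ be an absolute constant with $d_1\le C_1m\ell$. Choose the largest $m=7\cdot8^k$ with $C_1m\ell\le d/1000$. Then $m=\Omega(\delta d)$, and for large $d$,
$$Qm\le d\le L^\ell,\qquad d_1\le d,\qquad200(Q+L)d_1\le d^{1+\delta}\le n.$$
By Propositions 3.4 and 3.7, YES functions on $[n]^{d_1}$ are convex, and NO functions are $2^{-63}$-far with probability $1-o(1)$. Each query to $F$ uses at most one value or hint. Lemma 3.9 and Claim A.1 give a lower bound of $\Omega(|\mathcal A|)=2^{\Omega(\delta d)}$. ∎

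## 4 Small Grids

To prove Theorem 1.2, we simulate each coordinate of Section 3 by a sum of short coordinates.

### 4.1 Construction

Take $L=2$ and $\ell=\lceil\log_2(Qm)\rceil$, so that $d_1=O(m\log m)$. Assign $K$ *blocks* to the coordinate $D$, and $Q+2$ blocks to each other coordinate of $\mathbb Z^{d_1}$. The number of blocks is $W=O(m\log m)$. Each block consists of $T=\lceil C_2W/n\rceil$ grid coordinates, where $C_2$ is a large absolute constant.

Let $\Pi:[n]^{WT}\to\mathbb Z^{d_1}$ add up the grid coordinates assigned to each coordinate. Choose a uniform shift $\eta\in[KR]^{d_1}$, independently of the instance, and set
$$F'(X)=F(\Pi X+\eta).$$
Here $F$ is built on a fixed box $\Omega$ that contains all points $\Pi X+\eta$ and all their possible targets. For a YES instance, $F'$ is convex by Lemma 2.1(c).

### 4.2 Soundness

Sample a uniform $X\in[n]^{WT}$. Call a coordinate *interior* if its value is neither $0$ nor $n-1$. In each block $b$, select a uniform interior coordinate $i_b$. The selection *fails* if some block has none. For $u\in\{-1,0,1\}^W$, put $X^u=X+\sum_bu_b\mathbf e_{i_b}$.

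**Lemma 4.1.** *The selection fails with probability at most $1/2$. For every fixed $u$ and every set $Y\subseteq[n]^{WT}$ of density $\nu$, the probability that the selection succeeds and $X^u\in Y$ is at most $\sqrt{2\nu}$.*

*Proof.* A single block fails with probability $(2/n)^T=O(1/(nT))$. This gives the first assertion for large $C_2$.

In one block, let $\varphi$ be the density of the resulting point relative to the uniform measure, counting only successful selections. If $u_b=0$, then $\varphi\le1$. The other two cases are symmetric, so let $u_b=1$. Suppose a point has $a$ interior coordinates, $a_1$ coordinates equal to $1$, and $a_{n-1}$ coordinates equal to $n-1$. Summing over its preimages gives
$$\varphi=\frac{a-a_1}a+\frac{a_{n-1}}{a+1},$$
where the first term is $0$ if $a=0$. When $a\ge T/4$,
$$(\varphi-1)^2=\frac{(a_{n-1}-a_1-a_1/a)^2}{(a+1)^2}\le\frac{32}{T^2}\big((a_{n-1}-a_1)^2+a_1\big).$$
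The last expression has mean $96/(nT)$.

When $a<T/4$, we use $(\varphi-1)^2\le T^2$. This case has probability at most $(2T/n)\exp(-\Omega(T))$: take a union bound over one non-interior coordinate, and apply Hoeffding's inequality to the others, each of which is interior with probability at least $1/3$.

Since $\mathbb E\varphi\le1$, we get $\mathbb E\varphi^2\le1+O(1/(nT))$. The blocks are independent, so the joint density has second moment at most $2$ for large $C_2$. Cauchy–Schwarz finishes the proof. ∎

**Proposition 4.2 (Soundness).** *For a typical NO instance, the distance of $F'$ to convexity, averaged over $\eta$, is at least an absolute constant $2\varepsilon_1>0$.*

*Proof.* Let $\bar\varepsilon$ be this average. For each $\eta$, fix a nearest convex function $G_\eta$, and call a point *changed* if $G_\eta$ and $F'$ differ there. For a residue $\varrho\in(\mathbb Z/KR\mathbb Z)^{d_1}$, let $\varepsilon_\varrho$ be the fraction of points $X'$ that are changed under the shift $\eta\equiv\varrho-\Pi X'$. The average of $\varepsilon_\varrho$ is $\bar\varepsilon$, so the average of $\sqrt{2\varepsilon_\varrho}$ is at most $\sqrt{2\bar\varepsilon}$.

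Sample $X$, the selected coordinates and $\eta$, and put $P=\Pi X+\eta$. The residue of $P$ is uniform, and independent of $X$ and the selection. By Lemmas 3.6(a) and 4.1, with probability at least $1/32$ the selection succeeds and $P$ is a witness.

A vector $u$ induces the displacement $v=\Pi X^u-\Pi X$, which depends only on $u$. Given the residue of $P$, Lemma 4.1 shows that
$$\Pr[\text{the selection succeeds and }X^u\text{ is changed}]\le\sqrt{2\varepsilon_{P+v}}.\tag{5}$$
There are enough blocks for every move to be induced by some $u$. Fix one such *lift* for each move.

We also use a random *null vector*. Order the blocks of each coordinate of $\mathbb Z^{d_1}$ cyclically, draw independent uniform bits $\beta_b$, and put $u_b=\beta_b-\beta_{b+1}$. This vector induces the displacement $0$.

We claim that, if the selection succeeds and $P$ is a witness, then one of the following holds.

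1. $X^u$ is changed for $u=0$ or for the lift of a single move.
2. $X^u$ is changed with probability at least $1/4$ over the null vector $u$.
3. $X^u$ is changed for the lifts of more than $N/4$ pin moves.

Suppose none holds. Let $A$ support $G_\eta$ at $X$, and write $A(X^u)=F(P)+\sum_b\Gamma_bu_b$. For a null vector, this sum equals $\sum_b\beta_b(\Gamma_b-\Gamma_{b-1})$. If some coefficient $\Gamma_b-\Gamma_{b-1}$ is nonzero, the sum is nonzero with probability at least $1/2$. Complementing all the bits changes its sign, so it is positive with probability at least $1/4$. A positive sum means that $X^u$ is changed, which is case 2.

Hence $\Gamma_b$ is constant over the blocks of each coordinate. So $A(X^u)$ is an affine function of $P+v$ that equals $F$ at $P$. Since cases 1 and 3 fail, this contradicts Lemma 3.6(c), and the claim follows.

Bound the three cases using (5), Lemma 3.6(b) and Markov's inequality. This gives
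$$\frac1{32}\le\Big(4+4+\frac{4K}N\Big)\sqrt{2\bar\varepsilon}\le2^{59}\sqrt{2\bar\varepsilon}.\qquad∎$$

### 4.3 Proof of Theorem 1.2

**Lower bound.** We have $WT\le W+C_2W^2/n$, so we can achieve $WT\le d$ with $m=\Omega(\min\{\sqrt{nd},d\}/\log d)$. By Proposition 4.2, a NO function $F'$ is $\varepsilon_1$-far with probability at least $\varepsilon_1-o(1)$. Each query to $F'$ uses at most one value or hint. Lemma 3.9 and Claim A.1 give a lower bound of $\Omega(|\mathcal A|)=2^{\Omega(m)}$.

**Upper bound for $n=3$.** We follow [BBH24]. Call a point *central* if its number of interior coordinates is within $\sqrt{d\ln(4/\varepsilon)}$ of $d/3$. All but an $\varepsilon/2$ fraction of the points are central.

Sample $O(1/\varepsilon)$ points. For each central sample $P$, query all central points that agree with $P$ on its non-interior coordinates. There are $d^{O(\sqrt{d\ln(4/\varepsilon)})}$ such points. Reject if some convex combination of them equals $P$ and violates convexity.

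Convex functions are always accepted. Any convex combination of grid points that equals $P$ uses only points that agree with $P$ on its non-interior coordinates. So the function is convex on the set of central points that pass, and it extends from there by Lemma 2.1. If it is $\varepsilon$-far, at least an $\varepsilon/2$ fraction of all points are central and fail. ∎

## AI Disclosure

An AI model (Claude) produced the construction, proofs and text of this paper.

## References

- [BBB20] A. Belovs, E. Blais, A. Bommireddi. Testing convexity of functions over finite domains. SODA 2020. arXiv:1908.02525.
- [BBH24] H. Black, E. Blais, N. Harms. Testing and learning convex sets in the ternary hypercube. ITCS 2024. arXiv:2305.03194.
- [Ben19] O. Ben-Eliezer. Testing local properties of arrays. ITCS 2019.
- [BRY14] E. Blais, S. Raskhodnikova, G. Yaroslavtsev. Lower bounds for testing properties of functions over hypergrid domains. CCC 2014.
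- [CDNSW25] X. Chen, A. De, S. Nadimpalli, R. Servedio, E. Waingarten. Lower bounds for convexity testing. SODA 2025.
- [DRS10] J. De Loera, J. Rambau, F. Santos. *Triangulations.* Springer, 2010.
- [FMMN25] R. Ferreira Pinto Jr., C. Marcussen, E. Mossel, S. Nadimpalli. Learning and testing convex functions. arXiv:2511.11498.
- [GS96] A. Garcia, H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* 61, 1996.
- [PRR03] M. Parnas, D. Ron, R. Rubinfeld. On testing convexity and submodularity. *SIAM J. Comput.* 32, 2003.
- [PY26] D. Palit, Y. Yoshida. Submodularity is barely testable. arXiv:2611.02374.
- [Ran13] H. Randriambololona. Asymptotically good binary linear codes with asymptotically good self-intersection spans. *IEEE Trans. Inf. Theory* 59, 2013.
- [SV14] C. Seshadhri, J. Vondrák. Is submodularity testable? *Algorithmica* 69, 2014.
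- [WC81] M. Wegman, J. L. Carter. New hash functions and their use in authentication and set equality. *J. Comput. Syst. Sci.* 22, 1981.
- [Yao77] A. Yao. Probabilistic computations: toward a unified measure of complexity. FOCS 1977.
- [YZ22] T. Yamakawa, M. Zhandry. Verifiable quantum advantage without structure. FOCS 2022.

## A Yao's Minimax Principle

**Claim A.1** ([Yao77]). *Suppose YES functions are always convex, and NO functions are $\varepsilon$-far with probability at least $\nu>0$. Suppose also that the acceptance probabilities of each deterministic $q$-query algorithm on the two distributions differ by less than $\nu/2$. Then an $\varepsilon$-tester needs $\Omega(q/\log(2/\nu))$ queries.*

*Proof.* Taking the majority of $O(\log(2/\nu))$ runs reduces the error of a tester to $\nu/4$. The new tester rejects YES functions with probability at most $\nu/4$, and NO functions with probability at least $3\nu/4$. Some setting of its coins keeps a gap of at least $\nu/2$, so it makes more than $q$ queries. ∎
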